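\documentclass{article}

\usepackage{amsmath,amsfonts,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\R}{{\mathbb R}}
\newcommand{\im}{{\rm i}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\Span}{\operatorname{Span}}
\newcommand{\loc}{{\rm loc}}

\numberwithin{equation}{section}

\begin{document}

\title{A virial proof of the asymptotic stability of solitons of the
generalized Benjamin, Bona and Mahony equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cuccagna, Del Santo and Maeda have shown that the solitons of the pure power
generalized Benjamin--Bona--Mahony equation are asymptotically stable in the
energy space, for all $p>1$ and all speeds $c>c^*(p)$. We give a short,
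elementary proof of their theorem, with local convergence in $H^1$. Apart from
calculus and basic functional analysis, it uses only the classical orbital
stability theorem.

The main point is an explicit quadratic form which is monotone along the dual
linearized flow for every $p>1$ and $c>1$. It replaces the spectral analysis,
the semigroup decay and the Kato smoothing estimates of the original proof.
It also excludes nonzero embedded eigenvalues in a few lines.
\end{abstract}

\section{Introduction}

This paper concerns real solutions on the line of the generalized Benjamin,
Bona and Mahony (gBBM) equation \cite{BBM}
\begin{equation}\label{eq:BBM}
\Lambda\partial_tu+\partial_x\left(u+f(u)\right)=0,
\qquad \Lambda:=1-\partial_x^2,
\end{equation}
where $p>1$ and either $f(u)=|u|^{p-1}u$ or $f(u)=|u|^p$. The vector field
$u\mapsto-\partial_x\Lambda^{-1}(u+f(u))$ is locally Lipschitz on $H^1(\R)$,
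and its flow preserves $M(u):=\frac12\|u\|_{H^1}^2$. So each $u_0\in H^1(\R)$
is the initial value of a unique solution $u\in C^1(\R,H^1(\R))$.

The solitons are the solutions $Q_c(x-ct-x_0)$, with $c>1$,
$\gamma:=(c-1)/c$ and
\begin{equation}\label{eq:Q}
Q_c(x):=(c-1)^{\frac1{p-1}}Q(\sqrt\gamma\,x),\qquad
Q(x):=\Big(\frac{p+1}2\sech^2\frac{(p-1)x}2\Big)^{\frac1{p-1}}.
\end{equation}
Their profiles solve
\begin{equation}\label{eq:profile}
c\Lambda Q_c=Q_c+f(Q_c).
\end{equation}
Let $c^*(p):=1$ for $1<p\le5$ and, for $p>5$,
\begin{equation}\label{eq:cstar}
c^*(p):=\frac{(p-1)\big(2+\sqrt{2(p+3)}\big)}{4(p+1)}
=1+\frac{p-5}4\,\frac{\sqrt{2(p+3)}}{p-1+\sqrt{2(p+3)}}.
\end{equation}
The following classical theorem is due to Weinstein
\cite[Theorem 6.3]{Weinstein}, see also Souganidis and Strauss \cite{SS}.
It is the only result on \eqref{eq:BBM} that we quote without proof.

\begin{theorem}[Orbital Stability]\label{thm:orb}
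Let $p>1$, $c_0>c^*(p)$ and $\epsilon>0$. There is $\delta>0$ such that
$\|u_0-Q_{c_0}(\cdot-x_0)\|_{H^1}<\delta$, for some $x_0\in\R$, implies
\begin{equation}\label{eq:tube}
\sup_{t\ge0}\ \inf_{s\in\R}\|u(t)-Q_{c_0}(\cdot-s)\|_{H^1}\le\epsilon .
\end{equation}
\end{theorem}

Linearizing \eqref{eq:BBM} at a soliton, in its own frame, gives the operator
\begin{equation}\label{eq:Lin}
\mathcal L_{[c]}:=\Lambda^{-1}\partial_xL_c,\qquad
L_c:=-c\partial_x^2+c-1-f'(Q_c).
\end{equation}
Cuccagna, Del Santo and Maeda \cite{CDM} recently proved the next two
theorems. The first one had been conjectured by Pego and Weinstein \cite{PW}.

\begin{theorem}[Absence of nonzero embedded eigenvalues]\label{thm:noemb}
If $p>1$ and $c>1$, no point of $\im\R\setminus\{0\}$ is an eigenvalue of
$\mathcal L_{[c]}$ in $L^2(\R)$.
\end{theorem}

The second one, their main result, gives the local convergence expected by
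Bona and Soyeur \cite{BS}.

\begin{theorem}[Asymptotic Stability]\label{thm:main}
Let $p>1$, $c_0>c^*(p)$, $a>0$ and $\varepsilon>0$. There is $\delta_0>0$ with
the following property. If $\|u_0-Q_{c_0}(\cdot-x_0)\|_{H^1}<\delta_0$ for
some $x_0\in\R$, then the solution of \eqref{eq:BBM} can be written as
\begin{equation}\label{eq:as1}
u(t)=Q_{c(t)}(\cdot-D(t))+v(t,\cdot-D(t)),
\end{equation}
with $c\in C^1([0,+\infty),(c_0-\varepsilon,c_0+\varepsilon))$,
$D\in C^1([0,+\infty),\R)$ and $v\in C^0([0,+\infty),H^1(\R))$, in such a way
that
\begin{align}
&\int_0^{+\infty}\|e^{-a|x|}v(t)\|_{H^1}^2\,dt<\varepsilon,\label{eq:as2}\\
&\lim_{t\to+\infty}\|e^{-a|x|}v(t)\|_{H^1}=0,\label{eq:as3}\\
&\lim_{t\to+\infty}c(t)=c_+\quad\text{for some }c_+>1.\label{eq:as4}
\end{align}
\end{theorem}

In \cite{CDM} the limit \eqref{eq:as3} is stated in $L^2$ rather than in
$H^1$. Before \cite{CDM}, the case $f(u)=u^2$ had been studied by Miller and
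Weinstein \cite{MW} in weighted spaces, and by El Dika \cite{ElDika} and
Mizumachi \cite{Mizumachi} in the energy space. These works leave out a
possible exceptional set of speeds, which Martel \cite{Martel} showed to be
empty.

The argument of \cite{CDM} begins with Theorem \ref{thm:noemb}, obtained from
a Fuchsian equation in the complex plane. An index theorem and results of
\cite{PW,MW} then give decay of $e^{t\mathcal L_{[c]}}$ in exponentially
weighted spaces. Resolvent bounds and Fredholm theory give Kato smoothing,
which is coupled with virial inequalities on three spatial scales through a
continuation argument, as in Cuccagna and Maeda \cite{CM}.

Our purpose is to prove Theorem \ref{thm:main} without these tools. We add
two virial inequalities, on a single large scale, and integrate in time. The
first one is routine; it is a simpler form of the inequality in
\cite[\S5]{CDM}, see also Kwak and Mu\~noz \cite{KwMu}. The second one is based
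on the dual variable $w=\Lambda^{-1}L_cv$, introduced by Martel \cite{Martel}.
For the generalized KdV equation, Martel \cite{Martel} and Martel and Merle
\cite{MM} used the weight $\mu=-Q_c'/Q_c$ to make the derivative of the dual
virial a perfect square. For gBBM the same weight leaves a nonlocal term with
no evident sign. We absorb this term by adding a localized energy of
$\partial_xw$, with an explicit weight. The result, Proposition \ref{prop:J},
is a quadratic form $J$ such that
\[
\frac d{dt}J(w)\le-\frac c2\int_\R\mu'\,(\partial_xw+\mu w)^2\,dx
\]
along the dual linearized flow, for all $p>1$ and $c>1$. This inequality is
the new ingredient of the paper. Theorem \ref{thm:noemb} is not needed for
Theorem \ref{thm:main}, and becomes a corollary of the inequality.

The scheme of pairing a virial for the perturbation with a virial for a
regularized transform of it comes from Kowalczyk, Martel and Mu\~noz
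\cite{KMM}; regularized dual variables go back to Kenig and Martel \cite{KeMa}.
Holmer and Malik \cite{HM} recently applied this scheme to gray solitons,
localizing the perturbation before the dual transformation, as we also do.
We regularize with the resolvent of $\mathcal L_{[c]}$ itself. It commutes with
the linearized flow, so it creates no error terms and needs no small parameter.

\section{Notation}\label{sec:notation}

\begin{notation}
The following conventions hold throughout.
\begin{enumerate}
\item A dot stands for $\partial_t$ and, on functions of $x$, a prime stands
for $\partial_x$. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the
norm and the inner product of $L^2(\R)$, and $\int$ for $\int_\R dx$.

\item We set $\theta:=\min\{1,p-1\}$, $F(s):=\int_0^sf$ and $m(c):=M(Q_c)$.
We also set
\begin{equation}\label{eq:P}
P_c:=\Lambda^{-1}L_c=c-\Lambda^{-1}(1+f'(Q_c)),\quad\text{so that}\quad
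\mathcal L_{[c]}=\partial_xP_c .
\end{equation}
The operator $P_c$ is bounded on $H^s(\R)$ for every integer $s\ge0$.

\item We fix $c_0>c^*(p)$. The constants $C$, and those implicit in
$\lesssim$, depend only on $p$ and $c_0$.

\item Using \eqref{eq:Q}, we fix $b\in(0,1/2]$ such that, for
$|c-c_0|\le(c_0-1)/2$,
\begin{equation}\label{eq:decay}
Q_c^\theta+|\partial_x^j\partial_c^lQ_c|\lesssim e^{-4b|x|}
\qquad(0\le j\le4,\ 0\le l\le1).
\end{equation}
We set $\|\phi\|_\loc:=\|e^{-b|x|}\phi\|$.

\item There are two parameters: a length $A\ge1/b$, and the $\epsilon$ in
\eqref{eq:tube}. We set
\[
\omega:=A^{-1}+\epsilon^\theta ,
\]
and always assume that $\omega$ is small enough in terms of $p$ and $c_0$.

\item We use the weights $\zeta:=\sech(x/A)$ and $\varphi:=A\tanh(x/A)$. Then
\begin{equation}\label{eq:weights}
\varphi'=\zeta^2,\quad|\varphi|\le|x|,\quad|\zeta'|\le\frac\zeta A,\quad
0\le1-\zeta\le\frac{|x|}A,\quad\zeta\ge e^{-|x|/A}\ge e^{-b|x|}.
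\end{equation}

\item Let $\Gamma$ be $\Lambda^{-1}$ or $\partial_x\Lambda^{-1}$. It is the
convolution with a function of modulus $\frac12e^{-|x|}$. Since
$|\zeta(x)-\zeta(y)|\le(e^{|x-y|/A}-1)\zeta(y)$ and
$\int\frac12e^{-|x|}(e^{|x|/A}-1)=(A-1)^{-1}$, Young's inequality gives
\begin{equation}\label{eq:comm}
\|\Gamma\phi\|\le\|\phi\|,\qquad
\|\zeta\Gamma\phi-\Gamma(\zeta\phi)\|\le2A^{-1}\|\zeta\phi\| .
\end{equation}
\end{enumerate}
\end{notation}

\section{Linearization and modulation}\label{sec:mod}

The two lemmas of this section are standard.

\begin{lemma}\label{lem:kernel}
Let $p>1$ and $c>1$.
\begin{description}
\item[a] The kernel of $P_c$ in $H^2(\R)$ is $\Span\{Q_c'\}$, and
$P_c\partial_cQ_c=-Q_c$. In particular $\mathcal L_{[c]}$ maps
$\Span\{Q_c',\partial_cQ_c\}$ into itself.
\item[b] If $c>c^*(p)$, then
$m'(c)=\langle\partial_cQ_c,\Lambda Q_c\rangle>0$.
\end{description}
\end{lemma}

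\begin{proof}
The derivatives of \eqref{eq:profile} in $x$ and in $c$ read $L_cQ_c'=0$ and
$L_c\partial_cQ_c=-\Lambda Q_c$. The Wronskian of two $H^2$ solutions of
$L_c\phi=0$ is constant and integrable, hence zero. This proves \textbf{a}.

Multiplying $-Q''+Q-Q^p=0$ by $Q$ and by $xQ'$, we get
$(p+3)\|Q'\|^2=(p-1)\|Q\|^2$. So, by \eqref{eq:Q}, $m(c)$ is a positive
multiple of
\[
(c-1)^{\frac{5-p}{2(p-1)}}\,c^{-1/2}\big(2(p+1)c-(p-1)\big).
\]
Its logarithmic derivative has the sign of $8(p+1)c^2-8(p-1)c-(p-1)^2$. The
positive root of this polynomial is at most $1$ if $p\le5$, and is
\eqref{eq:cstar} if $p>5$. This proves \textbf{b}.
\end{proof}

\begin{lemma}[Modulation]\label{lem:mod}
Let $u$ be a solution satisfying \eqref{eq:tube}, with $\epsilon$ small. There
are $c,D\in C^1([0,+\infty),\R)$ such that $v(t):=u(t,\cdot+D(t))-Q_{c(t)}$
satisfies, for all $t\ge0$,
\begin{equation}\label{eq:orth}
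\langle v,\Lambda Q_c\rangle=\langle v,\Lambda Q_c'\rangle=0,\qquad
\|v\|_{H^1}+|c-c_0|\lesssim\epsilon .
\end{equation}
\end{lemma}

\begin{proof}
Consider the $C^1$ map on $H^1(\R)\times(1,+\infty)\times\R$ whose two
components are
\[
(u,c,D)\mapsto\big\langle u-Q_c(\cdot-D),\Lambda\psi(\cdot-D)\big\rangle,
\qquad\psi=Q_c,\ Q_c'.
\]
It vanishes at $(Q_{c_0}(\cdot-s),c_0,s)$. There, by parity, its Jacobian
matrix in $(c,D)$ is diagonal, with the nonzero entries $-m'(c_0)$ and
$\|Q_{c_0}'\|_{H^1}^2$. For $u$ near $Q_{c_0}(\cdot-s)$, the implicit function
theorem gives a unique zero $(c,D)$ near $(c_0,s)$. It is a $C^1$ function of
$u$, and $|c-c_0|+|D-s|\lesssim\|u-Q_{c_0}(\cdot-s)\|_{H^1}$. By translation
invariance all this is uniform in $s$. If $u$ is close to two translates of
$Q_{c_0}$, then their centers are close, and the two zeros coincide by
uniqueness. So $(c,D)$ is a $C^1$ function of $u$ on a tube around these
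translates, and we evaluate it at $u(t)$.
\end{proof}

From now on $u$, $c$, $D$ and $v$ are as in Lemma \ref{lem:mod}. Then $v$ is
continuous in time with values in $H^1$, and $C^1$ with values in $L^2$. By
\eqref{eq:BBM} and \eqref{eq:profile},
\begin{equation}\label{eq:v}
\dot v=\dot Dv'-k'+\sigma,
\end{equation}
where
\[
g:=f(Q_c+v)-f(Q_c),\qquad k:=\Lambda^{-1}(v+g),\qquad
\sigma:=(\dot D-c)Q_c'-\dot c\,\partial_cQ_c .
\]
The function $v(t,\cdot-D)=u-Q_c(\cdot-D)$ is $C^1$ with values in $H^1$, and
its time derivative is $(\sigma-k')(\cdot-D)$. Hence, for $\rho=\varphi$ or
$\rho=\zeta^2$,
\begin{equation}\label{eq:local}
\frac d{dt}\,\frac12\int\rho\,(v^2+v'^2)
=-\frac{\dot D}2\int\rho'(v^2+v'^2)
+\int\rho\,\big(v(\sigma-k')+v'(\sigma'-k'')\big).
\end{equation}

For both nonlinearities, $f'$ is $\theta$--H\"older on bounded sets. Since
$g=v\int_0^1f'(Q_c+sv)\,ds$, $f(v)=v\int_0^1f'(sv)\,ds$ and
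$\|v\|_{L^\infty}\lesssim\epsilon$, we have
\begin{equation}\label{eq:g1}
|g|\lesssim|v|,\qquad|g-f'(Q_{c_0})v|\lesssim\epsilon^\theta|v|,\qquad
|g-f(v)|\lesssim Q_c^\theta|v| .
\end{equation}
In the same way $|g-f'(Q_c)v|\lesssim|v|^{1+\theta}$, and we claim that
\begin{equation}\label{eq:g2}
Q_c\,|g-f'(Q_c)v|\lesssim Q_c^\theta v^2 .
\end{equation}
This is clear for $p\ge2$. Let $p<2$. Where $|v|\le Q_c/2$, Taylor's formula
gives $|g-f'(Q_c)v|\lesssim Q_c^{p-2}v^2$. Elsewhere
$Q_c|v|^p\lesssim Q_c^{p-1}v^2$. So \eqref{eq:g2} holds in all cases.

\section{Main estimates}\label{sec:main}

We set
\[
z:=\zeta v,\qquad\mathcal N^2:=\int\zeta^2(v^2+v'^2),\qquad
\mathcal I:=\frac12\int\varphi\,(v^2+v'^2).
\]
By \eqref{eq:weights} and \eqref{eq:orth},
\begin{equation}\label{eq:norms}
\|e^{-2b|x|}v\|\le\|z\|_\loc\le\|z\|\le\mathcal N\lesssim\epsilon,\qquad
\|z\|_{H^1}^2\le2\mathcal N^2 .
\end{equation}
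Theorem \ref{thm:main} is a consequence of three estimates.

\begin{lemma}\label{lem:param}
We have $|\dot c|\lesssim\|z\|_\loc^2$ and $|\dot D-c|\lesssim\|z\|_\loc$.
\end{lemma}

\begin{proof}
For $\psi=Q_c$ and $\psi=Q_c'$, we differentiate
$\langle v,\Lambda\psi\rangle=0$ in time and use \eqref{eq:v}:
\[
-\dot D\langle v,\Lambda\psi'\rangle+\langle v+g,\psi'\rangle
+\langle\sigma,\Lambda\psi\rangle
+\dot c\,\langle v,\Lambda\partial_c\psi\rangle=0 .
\]
By $(1+f'(Q_c))Q_c'=c\Lambda Q_c'$, \eqref{eq:orth} and parity, the two
equations are
\begin{align*}
\dot c\,\big(m'(c)-\langle v,\Lambda\partial_cQ_c\rangle\big)
&=\langle g-f'(Q_c)v,Q_c'\rangle,\\
(\dot D-c)\big(\|Q_c'\|_{H^1}^2-\langle v,\Lambda Q_c''\rangle\big)
&=c\langle v,\Lambda Q_c''\rangle-\langle v+g,Q_c''\rangle
-\dot c\,\langle v,\Lambda\partial_cQ_c'\rangle .
\end{align*}
The coefficients on the left are bounded away from zero. By $|Q_c'|\le Q_c$,
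\eqref{eq:g2}, \eqref{eq:decay} and \eqref{eq:norms}, the first right hand side
is $O(\|z\|_\loc^2)$. The second one is then $O(\|z\|_\loc)$.
\end{proof}

\begin{lemma}[First Virial Inequality]\label{lem:vir1}
Let $\nu:=(c_0-1)/4$. There is $C_1>0$, depending only on $p$ and $c_0$, such
that
\begin{equation}\label{eq:vir1}
\dot{\mathcal I}\le-\nu\mathcal N^2+C_1\|z\|_\loc^2 .
\end{equation}
\end{lemma}

\begin{lemma}[Second Virial Inequality]\label{lem:vir2}
For each $\eta>0$ there are a bounded self--adjoint operator $\mathbf B$ on
$L^2(\R)$ and a constant $C_\eta$, both depending only on $\eta$, $p$ and
$c_0$, such that $\mathcal J:=\frac12\langle\mathbf Bz,z\rangle$ satisfies
\begin{equation}\label{eq:vir2}
\dot{\mathcal J}\le-\|z\|_\loc^2+(\eta+C_\eta\,\omega)\,\mathcal N^2 .
\end{equation}
\end{lemma}

Lemma \ref{lem:vir1} is proved in \S\ref{sec:vir1}, and Lemma \ref{lem:vir2}
in \S\S\ref{sec:dual}--\ref{sec:vir2}.

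\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $\eta=\nu/(4C_1)$. Fix $A\ge\max\{1/a,1/b\}$ so large that, for all small
$\epsilon$, the lemmas above apply and $C_1C_\eta\,\omega\le\nu/4$. For such
an $\epsilon$, let $\delta_0$ be the $\delta$ of Theorem \ref{thm:orb}. Lemma
\ref{lem:mod} gives \eqref{eq:as1}, and \eqref{eq:vir1}--\eqref{eq:vir2} give
\[
\frac d{dt}\,(\mathcal I+C_1\mathcal J)\le-\frac\nu2\,\mathcal N^2 .
\]
Since $|\mathcal I|+|\mathcal J|\lesssim A\epsilon^2$ at all times, we obtain
\begin{equation}\label{eq:int}
\int_0^{+\infty}\mathcal N^2\,dt\lesssim A\epsilon^2 .
\end{equation}
We have $e^{-a|x|}\le\zeta$, so $\|e^{-a|x|}v\|_{H^1}\le(2+a)\mathcal N$.
Taking $\epsilon$ small in terms of $\varepsilon$, $a$ and $A$, we get
\eqref{eq:as2} and $|c(t)-c_0|<\varepsilon$.

By \eqref{eq:g1} and Lemma \ref{lem:param},
$\|k'\|_{H^1}+\|\sigma\|_{H^1}+|\dot D-c_0|\lesssim\epsilon$. So
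\eqref{eq:local} with $\rho=\zeta^2$ shows that $\mathcal N^2$ is a Lipschitz
function of $t$. Being integrable, it tends to $0$, which is \eqref{eq:as3}.
Finally $|\dot c|\lesssim\mathcal N^2$, so $\dot c$ is integrable by
\eqref{eq:int}. This gives \eqref{eq:as4}, with $|c_+-c_0|\lesssim\epsilon$.
\end{proof}

\section{The first virial inequality: proof of Lemma \ref{lem:vir1}}
\label{sec:vir1}

We have $vk'+v'k''=(vk)'-v'(v+g)$, because $k''=k-v-g$. We insert this in
\eqref{eq:local}, with $\rho=\varphi$, write $g=f(v)+(g-f(v))$ and integrate by
parts:
\begin{equation}\label{eq:Idot}
\dot{\mathcal I}=-\frac{\dot D}2\mathcal N^2
+\int\zeta^2\Big(vk-\frac{v^2}2-F(v)\Big)
+\int\varphi\,\big(v'(g-f(v))+v\sigma+v'\sigma'\big).
\end{equation}
By Lemma \ref{lem:param}, $\dot D\ge c_0-C\omega$. By \eqref{eq:g1} and
$|f(v)|\lesssim\omega|v|$ we have $\|\zeta g\|\lesssim\omega\|z\|+\|z\|_\loc$.
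Hence \eqref{eq:comm} gives
\[
\|\zeta k\|\le(1+2A^{-1})\|\zeta(v+g)\|\le(1+C\omega)\|z\|+C\|z\|_\loc .
\]
Since $|F(v)|\lesssim\omega v^2$, the first integral in \eqref{eq:Idot} is at
most $(\frac12+C\omega)\mathcal N^2+C\mathcal N\|z\|_\loc$. By
\eqref{eq:decay}, \eqref{eq:weights}, \eqref{eq:g1} and Lemma
\ref{lem:param}, the second one is at most
\[
C\int|x|e^{-4b|x|}\Big(|v||v'|+\|z\|_\loc(|v|+|v'|)\Big)
\lesssim\mathcal N\|z\|_\loc .
\]
Altogether
\[
\dot{\mathcal I}\le-\Big(\frac{c_0-1}2-C\omega\Big)\mathcal N^2
+C\mathcal N\|z\|_\loc ,
\]
and \eqref{eq:vir1} follows for small $\omega$. \qed

\section{A monotone quadratic form for the dual equation}\label{sec:dual}

In this section $p>1$ and $c>1$ are arbitrary and fixed. If $\phi$ solves
$\dot\phi=\mathcal L_{[c]}\phi=\partial_xP_c\phi$, then $w=P_c\phi$ solves the
dual equation $\dot w=P_cw'$. We set
\[
S:=\sech^2\frac{(p-1)\sqrt\gamma\,x}2,\qquad
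H:=c^{-1}L_c=-\partial_x^2+\gamma-W,\qquad\mu:=-\frac{Q_c'}{Q_c}.
\]
By \eqref{eq:Q},
\begin{equation}\label{eq:mu}
W=\frac{p(p+1)\gamma}2S,\qquad
\mu=\sqrt\gamma\tanh\frac{(p-1)\sqrt\gamma\,x}2,\qquad
\mu'=\frac{(p-1)\gamma}2S>0 .
\end{equation}
We need a second weight. It is positive and decays exponentially:
\[
\chi:=\frac{\mu'}\gamma\quad\text{if }1<p\le2,\qquad\qquad
\chi:=\frac{S^{1/(p-1)}}{p+1}\quad\text{if }p>2 .
\]

\begin{lemma}\label{lem:chi}
At every point of $\R$,
\begin{equation}\label{eq:chi}
\chi''\le\chi\qquad\text{and}\qquad(\mu'+H\chi)^2\le4\mu'\chi .
\end{equation}
\end{lemma}

\begin{proof}
We use $0<S\le1$, $0<\gamma<1$ and, for $s>0$,
\[
(S^s)''=\gamma(p-1)^2\,s\,\big(s-(s+\tfrac12)S\big)S^s .
\]
Let $1<p\le2$. Then $\chi''=\gamma(p-1)^2(1-\frac32S)\chi\le\chi$, and
\[
\mu'+H\chi=\mu'\Big[\big(2-(p-1)^2\big)(1-S)+\frac{5-3p}2\,S\Big].
\]
The bracket is a convex combination of two numbers in $[-2,2]$. So
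$(\mu'+H\chi)^2\le4\mu'^2\le4\mu'\chi$.

Let $p>2$ and $q:=S^{1/(p-1)}\in(0,1]$. Then
$q''=\gamma(1-\frac{p+1}2S)q\le q$ and $Hq=-(p+1)\mu'q$. Thus $\chi''\le\chi$
and $\mu'+H\chi=\mu'(1-q)$. The maximum of $q^{p-2}(1-q)^2$ on $[0,1]$ is
attained at $q=1-2/p$, so it is at most $4/p^2$. Therefore
\[
\frac{(\mu'+H\chi)^2}{\mu'\chi}=\gamma\,\frac{p^2-1}2\,q^{p-2}(1-q)^2\le2 .
\qedhere
\]
\end{proof}

Let $X(x):=\int_0^x\chi$, a bounded function. We define $J:=J_1+J_2$ by
\begin{align*}
J_1(w)&:=\frac12\int\Big[\mu\,(w^2+w'^2)+2\mu'ww'+\mu\mu'w^2\Big],\\
J_2(w)&:=\frac12\int\Big[X\big(w''^2+(\gamma-W)w'^2\big)+\chi'w'^2
+\mu\,(H\chi)\,w^2\Big].
\end{align*}
This is a bounded quadratic form on $H^2(\R)$. Its differential $dJ(w)[y]$ is
bilinear and symmetric in $(w,y)$.

\begin{proposition}\label{prop:J}
For every real $w\in H^3(\R)$,
\begin{equation}\label{eq:J}
dJ(w)[P_cw']\le-\frac c2\int\mu'\,(w'+\mu w)^2 .
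\end{equation}
\end{proposition}

\begin{proof}
Set $h:=w'+\mu w$ and $y:=c^{-1}P_cw'\in H^2(\R)$, so that
\begin{equation}\label{eq:y}
y-y''=Hw' .
\end{equation}
We multiply \eqref{eq:y} first by $\mu w$ and then by $\chi y-Xy'$.

For the first multiplier we use the identity of Martel and Merle
\cite[\S3.1]{MM},
\begin{equation}\label{eq:MM}
\int\mu w\,Hw'=-\frac32\int\mu'h^2 ,
\end{equation}
which we check. Since $Q_c'=-\mu Q_c$ and
$Q_c'''=(3\mu\mu'-\mu''-\mu^3)Q_c$, the equation $HQ_c'=0$ means
$\mu''-(\gamma-W)\mu=3\mu\mu'-\mu^3$. Integrating by parts,
\begin{align*}
\int\mu w\,Hw'
&=-\frac32\int\mu'w'^2+\frac12\int\big(\mu''-(\gamma-W)\mu\big)'w^2\\
&=-\frac32\int\Big[\mu'w'^2-(\mu\mu')'w^2+\mu^2\mu'w^2\Big]
=-\frac32\int\mu'h^2 .
\end{align*}
Now $\int\mu w(y-y'')=\int[\mu(wy+w'y')+\mu'wy']$. So \eqref{eq:y} and
\eqref{eq:MM} give
\begin{equation}\label{eq:J1}
dJ_1(w)[y]=\int\mu w(y-y'')+\int\mu'hy=-\frac32\int\mu'h^2+\int\mu'hy .
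\end{equation}

For the second multiplier, the left hand side of \eqref{eq:y} gives
\[
\int(\chi y-Xy')(y-y'')=\frac12\int\Big[(3\chi-\chi'')y^2+\chi y'^2\Big].
\]
Since $(\chi y-Xy')'=\chi'y-Xy''$, the right hand side gives
\begin{align*}
\int(\chi y-Xy')Hw'
&=\int\Big[(\chi'y-Xy'')w''+(\gamma-W)(\chi y-Xy')w'\Big]\\
&=\int(H\chi)w'y-\int\Big[X\big(w''y''+(\gamma-W)w'y'\big)+\chi'w'y'\Big]\\
&=\int(H\chi)hy-dJ_2(w)[y].
\end{align*}
Equating the two sides and adding \eqref{eq:J1}, we obtain
\[
dJ(w)[y]=-\int\Big[\frac32\mu'h^2-(\mu'+H\chi)hy+\frac{3\chi-\chi''}2\,y^2
+\frac\chi2\,y'^2\Big].
\]
By Lemma \ref{lem:chi}, the bracket is at least
\[
\frac32\mu'h^2-2\sqrt{\mu'\chi}\,|h||y|+\chi y^2
=\frac12\mu'h^2+\big(\sqrt{\mu'}\,|h|-\sqrt\chi\,|y|\big)^2 .
\]
This proves \eqref{eq:J}.
\end{proof}

\section{The second virial inequality: proof of Lemma \ref{lem:vir2}}
\label{sec:vir2}

We take $J$ and $\mu$ from \S\ref{sec:dual}, at the fixed speed $c_0$, and write
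$\mathcal L=\mathcal L_{[c_0]}$ and $P=P_{c_0}$. We first transfer $J$ to
$L^2(\R)$.

By \eqref{eq:P}, $\mathcal L-c_0\partial_x$ is bounded on $H^s$ for $s=0,1,2$.
For $\lambda>0$, the operator $\lambda-c_0\partial_x$ is an isomorphism
$H^{s+1}\to H^s$, and its inverse has norm at most $1/\lambda$ on $H^s$. By a
Neumann series we can therefore fix $\lambda$ so large that
$\lambda-\mathcal L:H^{s+1}\to H^s$ is an isomorphism for $s=0,1,2$. Then
\[
T:=P(\lambda-\mathcal L)^{-2}
\]
is bounded from $L^2$ to $H^2$ and from $H^1$ to $H^3$. Since
$\mathcal L=\partial_xP$ commutes with its resolvent and $PQ_{c_0}'=0$, we have
\[
T\mathcal L\phi=P(T\phi)'\quad\text{for }\phi\in H^1,\qquad\qquad TQ_{c_0}'=0 .
\]
We define bounded operators $\mathbf B_0$ and $G$ on $L^2$ by
\[
\langle\mathbf B_0\phi,\psi\rangle:=\frac2{c_0}\,dJ(T\phi)[T\psi],\qquad
G\phi:=\sqrt{\mu'}\,(\partial_x+\mu)T\phi .
\]
Then $\mathbf B_0$ is self--adjoint and, by Proposition \ref{prop:J},
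\begin{equation}\label{eq:B0}
\mathbf B_0Q_{c_0}'=0,\qquad
\langle\mathbf B_0\phi,\mathcal L\phi\rangle\le-\|G\phi\|^2
\quad\text{for }\phi\in H^1 .
\end{equation}

\begin{lemma}\label{lem:coer}
For each $\eta>0$ there is $K_\eta>0$ such that, for all $\phi\in H^1(\R)$,
\[
\|\phi\|_\loc^2\le\frac\eta2\|\phi\|_{H^1}^2
+K_\eta\Big(\|G\phi\|^2+\langle\phi,\Lambda Q_{c_0}\rangle^2
+\langle\phi,\Lambda Q_{c_0}'\rangle^2\Big).
\]
\end{lemma}

\begin{proof}
Otherwise there is a sequence $\phi_n$, bounded in $H^1$, with
$\|\phi_n\|_\loc=1$, along which the three terms in parentheses tend to $0$.
A subsequence converges to some $\phi$ weakly in $H^1$. By Rellich's theorem
and the decay of $e^{-b|x|}$, it also converges in the norm $\|\cdot\|_\loc$.
So $\phi\neq0$, $G\phi=0$, and $\phi$ is orthogonal to $\Lambda Q_{c_0}$ and
$\Lambda Q_{c_0}'$.

From $G\phi=0$ we get $(T\phi/Q_{c_0})'=0$, so $T\phi$ is a multiple of
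$Q_{c_0}$. By Lemma \ref{lem:kernel}\,\textbf{a}, the function
$(\lambda-\mathcal L)^{-2}\phi$, and hence $\phi$, lies in
$\Span\{Q_{c_0}',\partial_cQ_{c_0}\}$. Write
$\phi=\alpha Q_{c_0}'+\beta\partial_cQ_{c_0}$. By parity, the orthogonality
relations read $\beta m'(c_0)=0$ and $\alpha\|Q_{c_0}'\|_{H^1}^2=0$. So
$\phi=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:vir2}]
We multiply \eqref{eq:v} by $\zeta$ and compare with \eqref{eq:P}. This gives,
in $L^2$,
\begin{equation}\label{eq:z}
\dot z=\mathcal Lz+(\dot D-c)Q_{c_0}'+\mathcal E,
\end{equation}
where, with $\Gamma=\partial_x\Lambda^{-1}$,
\begin{align*}
\mathcal E={}&(\dot D-c_0)\zeta v'-c_0\zeta'v
-(\zeta\Gamma-\Gamma\zeta)(v+g)
-\Gamma\big(\zeta(g-f'(Q_{c_0})v)\big)\\
&+(\dot D-c)(\zeta Q_c'-Q_{c_0}')-\dot c\,\zeta\,\partial_cQ_c .
\end{align*}
Each of the six terms has $L^2$ norm $O(\omega\mathcal N)$. For the first two
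we use $|\dot D-c_0|\lesssim\epsilon$ and $|\zeta'|\le\zeta/A$. For the next
two we use \eqref{eq:comm} and \eqref{eq:g1}. For the last two we use Lemma
\ref{lem:param}, \eqref{eq:norms} and the bound
\begin{equation}\label{eq:close}
|\zeta\partial_x^jQ_c-\partial_x^jQ_{c_0}|
+|\zeta\partial_x^jQ_{c_0}-\partial_x^jQ_c|
\lesssim\omega\,e^{-3b|x|}\qquad(0\le j\le3),
\end{equation}
which follows from \eqref{eq:decay}, \eqref{eq:weights} and
$|c-c_0|\lesssim\epsilon$.

Next, \eqref{eq:orth} gives
$\langle z,\Lambda Q_{c_0}\rangle
=\langle v,\zeta\Lambda Q_{c_0}-\Lambda Q_c\rangle$, and similarly for
$\Lambda Q_{c_0}'$. By \eqref{eq:close} and \eqref{eq:norms},
\begin{equation}\label{eq:almost}
|\langle z,\Lambda Q_{c_0}\rangle|+|\langle z,\Lambda Q_{c_0}'\rangle|
\lesssim\omega\mathcal N .
\end{equation}

We take $\mathbf B:=K_\eta\mathbf B_0$. By \eqref{eq:B0}, the term
$(\dot D-c)Q_{c_0}'$ in \eqref{eq:z} does not contribute to
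$\dot{\mathcal J}=\langle\mathbf Bz,\dot z\rangle$, and
\[
\dot{\mathcal J}=K_\eta\langle\mathbf B_0z,\mathcal Lz+\mathcal E\rangle
\le-K_\eta\|Gz\|^2+CK_\eta\,\omega\,\mathcal N^2 .
\]
By Lemma \ref{lem:coer}, \eqref{eq:norms} and \eqref{eq:almost},
\[
-K_\eta\|Gz\|^2\le-\|z\|_\loc^2+\eta\,\mathcal N^2
+CK_\eta\,\omega^2\mathcal N^2 .
\]
The last two inequalities give \eqref{eq:vir2}.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\section{Proof of Theorem \ref{thm:noemb}}\label{sec:noemb}

Let $p>1$ and $c>1$. Suppose that $\mathcal L_{[c]}\phi=\im\tau\phi$, with
$\tau\in\R\setminus\{0\}$ and $\phi\in H^1(\R,\mathbb C)$. By \eqref{eq:P},
$c\phi'=\im\tau\phi+\partial_x\Lambda^{-1}\big((1+f'(Q_c))\phi\big)$, so
$\phi\in H^3$. Then $w:=P_c\phi\in H^3$ satisfies $w'=\im\tau\phi$ and
$P_cw'=\im\tau w$. Its real and imaginary parts $w_1$ and $w_2$ satisfy
$P_cw_1'=-\tau w_2$ and $P_cw_2'=\tau w_1$. By the symmetry of $dJ$ and
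Proposition \ref{prop:J},
\[
0=dJ(w_1)[P_cw_1']+dJ(w_2)[P_cw_2']\le-\frac c2\int\mu'\,|w'+\mu w|^2 .
\]
So $w$ is a multiple of $Q_c$. Since $P_cQ_c'=0$, we get $\im\tau w=P_cw'=0$.
Hence $w=0$, and $\phi=(\im\tau)^{-1}w'=0$. \qed

\end{document}
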